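\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent {\it Proof:}\ }{\ \rule{1mm}{2mm}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On optimal interleavers for parallel turbo codes\\ over the erasure channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest erasure probability that a parallel turbo code with given
constituents can withstand when the interleavers and the decoder may be chosen freely.
It is the Maxwell threshold of density evolution. The main result is the converse, which holds
for every interleaver and every length, however many short cycles the graph of the code has.
Quasi-cyclic interleavers of bounded period come arbitrarily close to the bound. The underlying
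inequality applies to any linear code described by a graph. It shows in particular that no regular
LDPC codes have a better maximum-likelihood erasure threshold than random codes of the same
degrees.
\end{abstract}

\section{Introduction}

The error curve of a long turbo code has a waterfall and a floor, and once the constituent
encoders are fixed, both depend on the interleaver alone. For the floor, the limit of design is
known in terms of minimum distance. No interleaver of size $N$ gives a two-branch code a distance
larger than $O(\log N)$ \cite{Breiling}. This order is reached \cite{Truhachev}, and Boutros and
Z\'emor showed that quasi-cyclic interleavers reach it \cite{BZ}. For the waterfall the
corresponding limit has been missing. How much noise can a turbo code withstand if we may choose
any interleaver and any decoder?

Two kinds of answer are available. The first comes from density evolution and the area theorem. It
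gives a precise number, the \emph{Maxwell threshold}, above which even maximum-likelihood (ML)
decoding fails. But it applies only when the graph of the code looks like a tree around most of its
vertices. The second kind goes back to Gallager. It applies to every graph, but gives a larger number.
This leaves room for a designer: short cycles fuse pieces of the constituents into new local codes,
about which density evolution says nothing, and these might be better.

In the present work we close the gap on the erasure channel. Take $J\ge2$ copies of a convolutional
encoder of memory $\nu$. Let $f(x,\eps)$ be the conditional entropy per trellis section when inputs
are erased with probability $x$ and parity bits with probability $\eps$, and put
$$E(\eps)=\max_{0\le u\le1}\big\{Jf(\eps u^{J-1},\eps)-(J-1)\eps u^J\big\}.$$
Our main result (Theorem \ref{th:converse}) is that, for \emph{every} $N$ and \emph{every} choice $\pi$
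of the interleavers, the conditional entropy of the information word satisfies
$$H_\pi(\eps)\ \ge\ N E(\eps)-2J\nu .$$
Nothing is assumed about girth, expansion or randomness. We also show (Theorem \ref{th:qc}) that
quasi-cyclic interleavers of bounded period come arbitrarily close to this bound. Hence
$$\lim_{N\to\infty}\ \min_\pi\ \frac{H_\pi(\eps)}N=E(\eps),$$
and the point where $E$ becomes positive is the exact limit of interleaver design. Tanner
conjectured that the quasi-cyclic class contains interleavers at least as good as random ones
\cite{Tanner}, and this conjecture was the starting point of \cite{BZ}. For the erasure threshold it
holds in the strongest form: that class is as good as the class of all permutations.

The converse follows from a general inequality (Theorem \ref{th:network}): on the erasure channel,
the conditional entropy of a linear code on any graph is at least the Bethe entropy at any fixed point
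of density evolution. To prove it we cut all the edges and restore them one at a time. A correlation
inequality shows that restoring an edge cannot lower the Bethe entropy at a fixed point. The
difficulty is that the fixed point moves in the process, and may disappear.

Our results are exact only for the erasure channel, and thresholds refer to the bit erasure rate.
For other binary symmetric memoryless channels we obtain a converse (Corollary \ref{cor:bms})
which we do not claim to be tight.

Section 2 reviews earlier bounds and Section 3 fixes notation. Section 4 proves the converse.
Section 5 constructs the quasi-cyclic interleavers. Section 6 treats LDPC and Tanner codes and gives
numerical values.

\section{Previous work on thresholds of graph codes}

Earlier results can be sorted by the graphs to which they apply.

\begin{itemize}
\item {\bf Random and locally tree-like graphs.}

M\'easson, Montanari and Urbanke bounded the ML threshold through the area under the iterative
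decoding curve \cite{MMU}; see \cite{Measson,RU} for turbo codes. On the erasure channel their bound
is tight for random regular LDPC codes \cite{MMU,RU}. The matching number of locally tree-like
graphs, which bounds the rank of a parity-check matrix, was found in \cite{BLS}. Interpolation
between a random code and a decoupled system was introduced into coding theory by Montanari
\cite{Montanari} and developed in \cite{GMU}. We borrow that idea, but those arguments average over
the graph, which we cannot do.

\item {\bf All graphs with given degrees.}

Gallager bounded the rate of any reliable code with sparse checks \cite{Gallager}. His argument was
extended in \cite{BKLM,SU}. On the erasure channel it gives $R\le1-\eps/(1-(1-\eps)^r)$ for checks of
weight $r$. For regular codes this comes from the single value $u=1$ in our maximum.

\item {\bf Cycle codes.}

When each bit lies in two parity checks, Decreusefond and Z\'emor bounded the threshold over all
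regular graphs \cite{DZ}, and Tillich and Z\'emor showed that their bound is attained \cite{TZ}. We
know of no comparable result for bits of higher degree or for general trellis constituents.

\item {\bf Bethe bounds for a fixed graph.}

The work closest in spirit is that of Ruozzi \cite{Ruozzi1,Ruozzi2}. Using graph covers and a variant
of the four functions theorem, he showed that the Bethe approximation is a lower bound for
log-supermodular partition functions and for weight enumerators. Applied to one erasure pattern, this
compares a code with covers that repeat the same pattern on every sheet. Density evolution describes
independent patterns, and the bound we need concerns the average over patterns.

\item {\bf Spatially coupled graphs.}

Coupling raises the iterative threshold to the Maxwell threshold \cite{KRU,YJNP}. For turbo codes on
the erasure channel this is due to Moloudi, Lentmaier and Graell i Amat \cite{Moloudi}; see also the
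survey \cite{Qiu}. Section 5 adapts their construction, and the potential method of \cite{YJNP}, to
quasi-cyclic permutations. The new part of this paper is the proof that nothing does better.
\end{itemize}

\section{Turbo codes and their Maxwell threshold}

Fix a linear time-invariant binary encoder with $\nu$ memory bits, and with one input bit and one
parity bit per trellis section. Let $\pi=(\pi_1,\dots,\pi_J)$ be permutations of $\{0,\dots,N-1\}$.
The turbo codeword consists of the information word $s$ and of the $J$ parity sequences produced,
from the zero state, by the inputs $s_{\pi_j(0)},\dots,s_{\pi_j(N-1)}$. The rate is $1/(J+1)$. The
classical case is $J=2$, with $\pi_1$ the identity.

Each bit is erased independently with probability $\eps$. The codewords that vanish on all unerased
positions form a subspace, and $H_\pi(\eps)$ is its expected dimension. A bit is
\emph{undetermined} if it is not identically zero on this subspace. These are exactly the bits that
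an optimal decoder cannot recover. We use the same word for any linear form on any space cut down by
linear constraints.

Consider the paths through $2k+1$ consecutive trellis sections, with arbitrary end states. Erase the
central input, erase the other inputs with probability $x$, and erase the parity bits with
probability $\eps$. Let $\psi_k(x,\eps)$ be the probability that the central input is undetermined.
It is a polynomial, nondecreasing in $x$ and $\eps$, and nonincreasing in $k$. Put
$$\psi(x,\eps)=\lim_{k\to\infty}\psi_k(x,\eps),\qquad f(x,\eps)=\int_0^x\psi(t,\eps)\,dt .$$
Then $\psi$ is nondecreasing and right-continuous in $x$, and $f$ is convex in $x$.

We shall often use the following fact. If a constraint is omitted with probability $x$,
independently of all others, then the derivative in $x$ of the expected dimension is the probability
that the other constraints leave the corresponding form undetermined.

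\begin{lemma}\label{lem:trellis}
Consider the paths through $N$ sections that start and end in the zero state. Erase inputs with
probability $x$ and parity bits with probability $\eps$.
\begin{enumerate}
\item The paths that vanish on the unerased bits form a space of expected dimension at least
$Nf(x,\eps)-2\nu$.
\item Any given input, when erased, is undetermined with probability at most $\psi(x,\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With free end states, an erased input is undetermined with probability at least $\psi_k\ge\psi$, where
$k$ is so large that the window contains all $N$ sections. The expected dimension therefore has
derivative at least $N\psi$ in $x$, and is at least $Nf$. Fixing the two end states costs at most
$2\nu$. For Point 2, a path between zero states can be extended by zeros to any window, so the
probability is at most $\psi_k$ for every $k$.
\end{proof}

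It is convenient to give the systematic bits their own erasure probability $\alpha\in(0,1]$. Define
\begin{equation}\label{eq:P}
\begin{split}
P_{\alpha,\eps}(u)&=Jf(\alpha u^{J-1},\eps)-(J-1)\alpha u^J\\
&=J(J-1)\alpha\int_0^u t^{J-2}\big(\psi(\alpha t^{J-1},\eps)-t\big)\,dt .
\end{split}
\end{equation}
Let $E(\alpha,\eps)\ge0$ be the maximum of $P_{\alpha,\eps}$ on $[0,1]$, and let $v(\alpha,\eps)$ be the
largest maximizer. We write $E(\eps)=E(\eps,\eps)$, with $E(0)=0$. The \emph{Maxwell threshold} is
$$\eps^*=\sup\{\eps\in[0,1]:E(\eps)=0\}.$$

\begin{lemma}\label{lem:max}
Let $v=v(\alpha,\eps)$.
\begin{enumerate}
\item If $v>0$, then $\psi(\alpha v^{J-1},\eps)=v$.
\item If $\alpha'\ge\alpha$, then $E(\alpha',\eps)\ge E(\alpha,\eps)+(\alpha'-\alpha)v^J$.
\item If $0<\eps<\eps^*$, then $v(\eps,\eps)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi(\alpha v^{J-1},\eps)<v$, the integrand in \eqref{eq:P} is negative just to the left of $v$. If
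$\psi(\alpha v^{J-1},\eps)>v$, then $v<1$ and the integrand is positive just to the right. Both
contradict maximality, which proves Point 1.

Point 2 is clear if $v=0$. Otherwise the convexity of $f$ and Point 1 give
$$P_{\alpha',\eps}(v)-P_{\alpha,\eps}(v)\ge(\alpha'-\alpha)\big(Jv^J-(J-1)v^J\big).$$
For Point 3, take $\eps'>\eps$ with $E(\eps')=0$. Since $f$ is nondecreasing in its second argument,
$0=E(\eps',\eps')\ge E(\eps',\eps)\ge(\eps'-\eps)v(\eps,\eps)^J$.
\end{proof}

\section{Analysis of arbitrary interleavers}

We work in a setting that forgets the trellis. A \emph{network} consists of:
\begin{itemize}
\item a finite-dimensional vector space $V$ over any field;
\item finitely many linear forms on $V$, the \emph{symbols}, each with an erasure probability;
\item finitely many linear forms $X_p$ on $V$, indexed by \emph{ports} $p$. The ports are paired
into \emph{links} $\{p,\bar p\}$.
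\end{itemize}
Each link is declared either \emph{closed} or \emph{cut}. Let $Q$ be the set of ports of the cut
links, and let $z\in[0,1]^Q$. We impose the following constraints on $V$, all random choices being
independent:
\begin{itemize}
\item each symbol is set to zero, unless it is erased;
\item $X_p=X_{\bar p}$ for each closed link;
\item for each $p\in Q$, the constraint $X_p=0$ is imposed with probability $1-z_{\bar p}$.
\end{itemize}
Thus $z_p$ is the erasure probability of the message sent from $p$ to $\bar p$. Let $F(z)$ be the
expected dimension of the resulting subspace. For $p\in Q$, let $T(z)_p$ be the probability that $X_p$
is undetermined when the constraint $X_p=0$ at port $p$ is omitted. Define
$$\Psi(z)=F(z)-\sum_{\{p,\bar p\}\ \mathrm{cut}}z_pz_{\bar p}.$$
The map $T$ is polynomial, is nondecreasing for the coordinatewise order, and satisfies
\begin{equation}\label{e:grad}
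\frac{\partial\Psi}{\partial z_{\bar p}}=T(z)_p-z_p .
\end{equation}

When all links are closed, $\Psi$ is a number $H$, the expected dimension that we want to bound. When
all links are cut and $V$ is a direct sum of constituent codes, $z=T(z)$ is the density evolution
equation written edge by edge, and $\Psi$ is the Bethe entropy.

Fix one cut link $\{p,\bar p\}$. Write $\Psi_0,T_0$ for the present functions, and $\Psi_1,T_1$ for
those obtained by closing this link. We regard the latter as functions on $[0,1]^Q$ that ignore
$z_p$ and $z_{\bar p}$, and we complete $T_1$ by setting $T_1(z)_q=T_0(z)_q$ for $q\in\{p,\bar p\}$.

We need the four functions theorem of Ahlswede and Daykin \cite{AD} in the following form. If $\mu$ is
a product probability measure on the subsets of a finite set, and $\mathcal A,\mathcal B$ are families
of subsets, then
\begin{equation}\label{e:AD}
\mu(\mathcal A)\,\mu(\mathcal B)\le\mu(\mathcal A\vee\mathcal B)\,\mu(\mathcal A\wedge\mathcal B).
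\end{equation}
Here $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ are the families of all unions, and of
all intersections, of a member of $\mathcal A$ with a member of $\mathcal B$.

\begin{lemma}\label{lem:link}
If $T_0(z)_p=z_p$ and $T_0(z)_{\bar p}=z_{\bar p}$, then $\Psi_1(z)\ge\Psi_0(z)$.
\end{lemma}

\begin{proof}
Impose all the constraints except those belonging to the link $\{p,\bar p\}$. Let $g$ be the expected
dimension of the resulting subspace, and consider its image under $(X_p,X_{\bar p})$. This image is
zero, the first axis, the second axis, another line, or the whole plane. Call the probabilities of
these five cases $\rho_0,\rho_1,\rho_2,\rho_3,\rho_4$.

Suppose that one set of constraints gives the first axis and another gives the second. Their union
gives an image contained in both axes, hence zero. Their intersection gives an image containing both
axes, hence the plane. The set of imposed constraints has a product distribution, so \eqref{e:AD}
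yields
\begin{equation}\label{e:corr}
\rho_1\rho_2\le\rho_0\rho_4 .
\end{equation}

Put $a=z_p$ and $b=z_{\bar p}$. Closing the link lowers the dimension by at most one, and not at all
when the image is zero. So the expected dimensions $F_1$, $F_0$ for the closed and the cut link satisfy
\begin{align*}
F_1&\ge g-(1-\rho_0),\\
F_0&=g-(1-b)\rho_1-(1-a)\rho_2-(1-ab)\rho_3-(2-a-b)\rho_4 .
\end{align*}
Since $\Psi_1-\Psi_0=F_1-F_0+ab$, we get
$$\Psi_1-\Psi_0\ \ge\ \Gamma:=\rho_4-b(\rho_1+\rho_4)-a(\rho_2+\rho_4)+ab(1-\rho_3).$$
The hypothesis reads $a=\rho_1+\rho_4+a\rho_3$ and $b=\rho_2+\rho_4+b\rho_3$. The last two terms of
$\Gamma$ therefore cancel, and
$$(1-\rho_3)\,\Gamma=\rho_4(\rho_0+\rho_1+\rho_2+\rho_4)-(\rho_2+\rho_4)(\rho_1+\rho_4)
=\rho_0\rho_4-\rho_1\rho_2\ge0$$
by \eqref{e:corr}. Thus $\Gamma\ge0$ if $\rho_3<1$. If $\rho_3=1$, then $\Gamma=0$.
\end{proof}

This lemma cannot simply be iterated, because closing one link destroys the fixed point equations on
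the others. We therefore close the link gradually. For $t\in[0,1]$ put
$$\Psi_t=(1-t)\Psi_0+t\Psi_1,\qquad T_t=(1-t)T_0+tT_1 .$$
Each $T_t$ is nondecreasing, and \eqref{e:grad} gives
\begin{equation}\label{e:gradt}
\frac{\partial\Psi_t}{\partial z_{\bar q}}=\lambda_q\big(T_t(z)_q-z_q\big),
\end{equation}
where $\lambda_q=1-t$ for $q\in\{p,\bar p\}$ and $\lambda_q=1$ otherwise. The next lemma turns an
approximate fixed point into a true one. What matters is that the loss is the error \emph{times} the
distance travelled downwards. Inequalities between vectors are coordinatewise, and $z+h$ means that
$h$ is added to every coordinate.

\begin{lemma}\label{lem:repair}
Let $h\ge0$ and $T_t(z)\le z+h$. Then there exist $y\le z$ and a fixed point $z^*$ of $T_t$ such that
$$y\le T_t(y)\le y+h,\qquad \Psi_t(z^*)\ge\Psi_t(y)\ge\Psi_t(z)-h\,\|z-y\|_1 .$$
\end{lemma}

\begin{proof}
Let $z'=\min(z,T_t(z))$, so that $T_t(z)\le z'+h$. Every point $\zeta$ of the segment from $z$ to $z'$
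satisfies
$$T_t(\zeta)\le T_t(z)\le z'+h\le\zeta+h .$$
By \eqref{e:gradt}, all partial derivatives of $\Psi_t$ are at most $h$ on this segment. Hence
$\Psi_t(z')\ge\Psi_t(z)-h\|z-z'\|_1$. The point $z'$ again satisfies the hypothesis, so we may iterate.
The iterates decrease to a limit $y$ with $y\le T_t(y)\le y+h$, and the losses add up to at most
$h\|z-y\|_1$.

Now let $y'=T_t(y)\ge y$. On the segment from $y$ to $y'$ we have $T_t(\zeta)\ge y'\ge\zeta$. All partial
derivatives are nonnegative there, so $\Psi_t(y')\ge\Psi_t(y)$. Moreover $T_t(y')\ge y'$. The iterates of
$T_t$ therefore increase to a fixed point $z^*$ with $\Psi_t(z^*)\ge\Psi_t(y)$.
\end{proof}

\begin{lemma}\label{lem:close}
If $T_0$ has a fixed point at which $\Psi_0=\beta$, then $T_1$ has a fixed point at which
$\Psi_1\ge\beta$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and consider the nonempty compact set
$$\mathcal S=\big\{(t,z)\in[0,1]\times[0,1]^Q:\ T_t(z)=z,\ \ \Psi_t(z)\ge\beta-\eta t\big\}.$$
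Choose $(t,z)\in\mathcal S$ with $t$ maximal and, subject to this, with $\|z\|_1$ minimal. We claim
that $t=1$.

Suppose not, and let $0<h\le1-t$. On the coordinates $p$ and $\bar p$ the map $T_t$ equals $T_0$, so
Lemma \ref{lem:link} applies to $z$ and gives $\Psi_{t+h}(z)\ge\Psi_t(z)$. Also
$T_{t+h}(z)\le T_t(z)+h=z+h$. Lemma \ref{lem:repair}, applied to $T_{t+h}$, provides $y_h\le z$ and a fixed
point $z_h^*$ of $T_{t+h}$ such that $y_h\le T_{t+h}(y_h)\le y_h+h$ and
\begin{equation}\label{e:loss}
\Psi_{t+h}(z_h^*)\ge\Psi_{t+h}(y_h)\ge\Psi_t(z)-h\,\|z-y_h\|_1 .
\end{equation}
Let $y$ be any limit point of $y_h$ as $h\to0$. Then $T_t(y)=y$ and $\Psi_t(y)\ge\Psi_t(z)$, so
$(t,y)\in\mathcal S$. Since $y\le z$, the minimality of $\|z\|_1$ forces $y=z$. Hence $y_h\to z$, and for
small $h$ we have $\|z-y_h\|_1\le\eta$. Then \eqref{e:loss} shows that $(t+h,z_h^*)\in\mathcal S$,
contradicting the maximality of $t$.

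So $T_1$ has a fixed point with $\Psi_1\ge\beta-\eta$. Let $\eta\to0$ and use compactness.
\end{proof}

\begin{theorem}\label{th:network}
Take any network and cut all its links. If $T(z)\le z$, and in particular if $z$ is a fixed point of
density evolution, then the network with all links closed satisfies
$$H\ \ge\ \Psi(z).$$
\end{theorem}

\begin{proof}
Lemma \ref{lem:repair} with $t=h=0$ gives a fixed point of value at least $\Psi(z)$. Close the links one
at a time. By Lemma \ref{lem:close}, each intermediate network has a fixed point of value at least
$\Psi(z)$. When no cut link remains, this value is $H$.
\end{proof}

We return to turbo codes. Once all links are cut, the interleavers have disappeared, and this gives
our main result.

\begin{theorem}\label{th:converse}
For every $N$, all interleavers $\pi_1,\dots,\pi_J$ and every $\eps$,
$$H_\pi(\eps)\ \ge\ NE(\eps)-2J\nu .$$
Consequently, if $\eps>\eps^*$, any decoder leaves on average at least a fraction $E(\eps)-2J\nu/N$ of
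the information bits erased, where $E(\eps)>0$. The probability that the whole word can be recovered is
exponentially small in $N$, uniformly in $\pi$.
\end{theorem}

\begin{proof}
Let $V$ be the direct sum of the space $\mathbb F_2^N$ of information words and of $J$ copies of the
space of trellis paths that start and end in the zero state. The symbols are the information bits and
the parity bits. For each $j$ and $i$, link a port carrying the $i$-th input of trellis $j$ to a port
carrying $s_{\pi_j(i)}$. With all links closed we obtain a subcode of the turbo code, so
$H_\pi(\eps)\ge H$.

We may assume that $\eps>0$ and $v=v(\eps,\eps)>0$, since otherwise $E(\eps)=0$. Cut all links. Put
$z_p=x:=\eps v^{J-1}$ at the ports of the information bits, and $z_p=v$ at the ports of the trellises.
At the former, $T(z)_p=\eps v^{J-1}=x$. At the latter, $T(z)_p\le\psi(x,\eps)=v$ by Lemmas
\ref{lem:trellis} and \ref{lem:max}. Theorem \ref{th:network} and Lemma \ref{lem:trellis} give
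$$H\ge N\eps v^J+J\big(Nf(x,\eps)-2\nu\big)-JNxv=NE(\eps)-2J\nu .$$

The number of undetermined information bits is at least the dimension, which gives the second
statement. Changing the erasure status of one bit changes the dimension by at most one. By the bounded
differences inequality, the dimension is therefore zero with probability at most
$\exp\big(-2H_\pi(\eps)^2/((J+1)N)\big)$.
\end{proof}

The same bound holds for terminated and for tail-biting encoders, since those codes contain the
subcode used in the proof. Shortening the code by $o(N)$ bits, or adding an outer code of rate
$1-o(1)$, lowers the entropy by only $o(N)$ and cannot move the threshold either.

\begin{corollary}\label{cor:bms}
On any binary-input memoryless symmetric channel of capacity $1-\eps$, and for all interleavers, the
information word has conditional entropy at least $NE(\eps)-2J\nu$ bits.
\end{corollary}

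\begin{proof}
By Mrs.\ Gerber's lemma \cite{WZ}, the output entropy of a binary symmetric channel is a convex
function of its input entropy. Hence a binary symmetric channel of capacity $C$ has
$I(X;Y)\le C\,H(X)$ for every input law. The same then holds for every binary-input symmetric channel,
which is a mixture of these with known index. For the erasure channel there is equality. Apply this at
one position of the codeword, conditionally on all other outputs: replacing the channel at that
position by an erasure channel of the same capacity cannot increase the conditional entropy. Do so at
every position.
\end{proof}

\section{Quasi-cyclic interleavers that meet the bound}

Let $N=n_1n_2$. As in \cite{BZ}, a quasi-cyclic interleaver of period $n_2$ is given by a permutation
$\sigma$ of $\{0,\dots,n_2-1\}$ and by shifts $\xi_0,\dots,\xi_{n_2-1}$ modulo $n_1$:
$$\pi(an_2+b)=\big((a+\xi_b)\bmod n_1\big)\,n_2+\sigma(b).$$
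These permutations form a group, so we can always make $\pi_1$ the identity by renaming the information
bits. We shall choose the base permutations $\sigma_1,\dots,\sigma_J$ with a band structure and leave the
shifts arbitrary.

Fix an integer $w\ge2$ and put $W=2w+1$, $L=w^2$ and $M=L+w$. Let $n$ be a multiple of $W$ and let
$n_2=Mn$. Cut $\{0,\dots,n_2-1\}$ into $M$ intervals of length $n$, indexed by $-w+1,\dots,L$ modulo $M$.
We call them \emph{groups} when they index information bits and \emph{segments} when they index trellis
sections. Choose the $\sigma_j$ independently and uniformly among the permutations that send exactly
$n/W$ sections of segment $i$ to group $i+d$, for every $i$ and every $|d|\le w$. Positions of the long
code are classified by their residue modulo $n_2$. An information bit is called \emph{frozen} if it lies
in a group, or feeds a segment, of index in $\{-w+1,\dots,0\}$. The frozen bits form a fraction at most
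$(J+1)/w$.

We first study the recursion that governs decoding. Fix $\alpha$ and $\eps$, and write $v=v(\alpha,\eps)$.
For pairs $z=(x,u)$ and $z'=(x',u')$ in $[0,1]^2$, put
$$S(z)=\big(\alpha u^{J-1},\,\psi(x,\eps)\big),\qquad G(z)=\frac{\alpha u^J}J+f(x,\eps),\qquad
\ip z{z'}=xu'+ux' .$$
By convexity,
\begin{equation}\label{e:convex}
G(z')-G(z)\ge\ip{S(z)}{z'-z}\qquad\text{for }z\le z'.
\end{equation}
If $x=\alpha u^{J-1}$, then $G(z)-\frac12\ip zz=P_{\alpha,\eps}(u)/J$. The point $y=(\alpha v^{J-1},v)$
satisfies $y\le S(y)$ by Lemma \ref{lem:max}.

For a sequence $(z_i)$, write $\bar z_i=\frac1W\sum_{|d|\le w}z_{i+d}$. Hold $z_i=y$ for $i\le0$ and
$z_i=(1,1)$ for $i>L$. Start from $z_i=(1,1)$ for $1\le i\le L$, and repeatedly replace all these $z_i$ by
$S(\bar z_i)$. By induction, the sequence is nondecreasing in $i$ at every step, and does not increase
from one step to the next. From now on $z_i=(x_i,u_i)$ denotes its limit. Since $S$ is right-continuous,
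$z_i=S(\bar z_i)$ for $1\le i\le L$.

\begin{lemma}\label{lem:wave}
Let $0<\delta<1$. If $w$ is large enough, then $\bar u_i\le v+\delta$ for all $i\le(1-\delta)L$.
\end{lemma}

\begin{proof}
Let $\Delta_j=z_j-z_{j-1}\ge0$. We have $z_j\le S(\bar z_j)$ for all $j\le L$. Sum \eqref{e:convex} along
the sequence $\bar z_j$, which equals $y$ for $j\le-w$. For $i\le L$ this gives
$$G(\bar z_i)-G(y)\ \ge\ \sum_{j\le i}\ip{z_{j-1}}{\bar z_j-\bar z_{j-1}}
=\ip y{\bar z_i-y}+\sum_{l,k}c_{lk}\ip{\Delta_l}{\Delta_k},$$
where $c_{lk}=\frac1W\#\{j:\ l<j\le i,\ |j-k|\le w\}$. All terms are nonnegative, and
$c_{lk}+c_{kl}\ge1-1/W$ when $l,k\le i-w$. With $z=z_{i-w}\le\bar z_i$, the right-hand side is thus at least
$$\ip y{z-y}+\tfrac12\big(1-\tfrac1W\big)\ip{z-y}{z-y}\ \ge\ \tfrac12\ip zz-\tfrac12\ip yy-\tfrac1W .$$
Therefore
\begin{equation}\label{e:wave}
G(\bar z_i)-\tfrac12\ip{z_{i-w}}{z_{i-w}}\ \ge\ \frac{E(\alpha,\eps)}J-\frac1W .
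\end{equation}
By monotonicity, $\sum_i\|z_{i+w}-z_{i-w}\|_1\le4w$. So we can choose $i=i(w)$ between $(1-\delta)L$ and $L$
with $\|z_{i+w}-z_{i-w}\|_1\le4/(\delta w)$. Let $w\to\infty$ along any subsequence on which $z_i$
converges, say to $(x,u)$. Then $z_{i-w}$ and $\bar z_i$ have the same limit, and $x=\alpha u^{J-1}$.
Inequality \eqref{e:wave} gives $P_{\alpha,\eps}(u)\ge E(\alpha,\eps)$. So $u$ is a maximizer, and $u\le v$.
Hence $\bar u_{i(w)}\le v+\delta$ for large $w$, and the earlier positions follow by monotonicity.
\end{proof}

On the erasure channel, the iterative decoder lets each trellis recover all the inputs it can, passes
them to the other trellises, and stops when nothing changes.

\begin{lemma}\label{lem:decoder}
Let $\delta>0$, let $w$ be large enough, and let $n$ be large enough in terms of $w$. There is a function
$\gamma_\alpha(\sigma)$ of the base permutations, of mean at most $v^J+\delta$, with the following property
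for all $n_1$ and all shifts.

Set the frozen bits to zero. Erase systematic bits with probability $\alpha$ and parity bits with
probability $\eps$. Then a uniformly chosen information bit, whose own systematic symbol is withheld, is
missed by the iterative decoder with probability at most $\gamma_\alpha(\sigma)$.
\end{lemma}

\begin{proof}
We weaken the decoder to $\ell$ rounds, in which a trellis uses only the $2k+1$ sections around each
input. Call a bit of the base code ($n_1=1$) \emph{good} if its computation tree contains no bit or
section twice and avoids the ends of the segments. Let $\gamma_\alpha(\sigma)$ be the average, over the
base bits, of the failure probability of the weakened decoder, counted as $1$ for bits that are not good.

Reduction modulo $n_2$ commutes with the interleavers. The computation tree of any bit lying above a
good bit is therefore an isomorphic copy of the base tree, with the same failure probability. So
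$\gamma_\alpha(\sigma)$ bounds the failure probability for all $n_1$ and all shifts.

Fix $w$, $k$ and $\ell$, and let $n\to\infty$. A random base bit is good with probability tending to $1$,
and the offsets $d$ along its tree become independent and uniform in $[-w,w]$. The erasure probabilities
of the messages leaving group $i$ and segment $i$ are then bounded by the recursion
$$x_i\leftarrow\alpha\bar u_i^{\,J-1},\qquad u_i\leftarrow\psi_k(\bar x_i,\eps),$$
with the value $(0,0)$ at frozen indices. A bit of group $i$ is missed with probability at most
$\bar u_i^{\,J}$. Raising the boundary values to $y$ and $(1,1)$ only increases these quantities. As
$k\to\infty$ and then $\ell\to\infty$, the result decreases to the sequence of Lemma \ref{lem:wave}. Apply
that lemma with a sufficiently small value of its parameter.
\end{proof}

\begin{theorem}\label{th:qc}
Let $0<\eps<1$ and $\delta>0$. There exist a period $n_2$ and base permutations $\sigma_1,\dots,\sigma_J$
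such that the following hold for every $n_1$ and all shifts.
\begin{enumerate}
\item $H_\pi(\eps)\le N(E(\eps)+\delta)$.
\item If $\eps<\eps^*$, then after at most $\delta N$ information bits are set to zero, the iterative
decoder leaves on average at most $\delta N$ information bits erased.
\end{enumerate}
In particular, $\min_\pi H_\pi(\eps)/N\to E(\eps)$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Take $w$ so large that at most $\delta N/3$ bits are frozen.

Suppose first that $\eps<\eps^*$. Then $v(\eps,\eps)=0$, and Lemma \ref{lem:decoder} provides $\sigma$ with
$\gamma_\eps(\sigma)\le\delta/3$. This proves Point 2. It also proves Point 1, since $H_\pi(\eps)$ is at most
the number of frozen bits plus the expected number of bits that remain erased.

For general $\eps$, let $H'(\alpha)$ be the expected dimension when the frozen bits are set to zero and the
systematic bits are erased with probability $\alpha$. Then $H'(0)=0$. The derivative of $H'$ is the expected
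number of bits that are undetermined when their own symbol is withheld. It is nondecreasing in $\alpha$ and
at most $N\gamma_\alpha(\sigma)$.

Take $m\ge3/\delta$, and put $\alpha_i=i\eps/m$ and $v_i=v(\alpha_i,\eps)$. Apply Lemma \ref{lem:decoder}, with
$\delta/3$, to these $m$ values, and choose $\sigma$ for which $\sum_i\gamma_{\alpha_i}(\sigma)$ is at most its
mean. Then
$$\frac{H'(\eps)}N\le\frac\eps m\sum_{i=1}^m\gamma_{\alpha_i}(\sigma)
\le\frac\eps m\sum_{i=1}^{m-1}v_i^J+\frac{2\delta}3\le E(\eps)+\frac{2\delta}3 .$$
The last step uses Point 2 of Lemma \ref{lem:max} on each interval $[\alpha_i,\alpha_{i+1}]$. Releasing the
frozen bits adds at most $\delta N/3$, which proves Point 1.

If $N$ is not a multiple of $n_2$, extend the interleavers by the identity on the last few positions. This
adds less than $n_2$ to the entropy. The final statement now follows from Theorem \ref{th:converse}.
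\end{proof}

The period depends on $\eps$ and $\delta$ but not on $N$, so these interleavers can be stored in
$O(\log N)$ bits.

\section{Other codes and numerical values}

Let $C_0$ be a linear code of length $r$ over any field. Erase one coordinate, and erase the others with
probability $x$. Assume that the probability $\psi(x)$ that this coordinate is undetermined does not depend
on which coordinate it is. This holds for single parity checks, for MDS codes, and for codes with a
transitive automorphism group. Put $f(x)=\int_0^x\psi$.

\begin{theorem}\label{th:tanner}
Consider any code of length $N$ in which each symbol takes part in exactly $J\ge2$ local constraints, each
requiring $r$ of the symbols to form a word of a code monomially equivalent to $C_0$. On the erasure
channel, the codewords that vanish on the unerased positions form a space of expected dimension at least
$$N\max_{0\le u\le1}\big\{Jf(\eps u^{J-1})-(J-1)\eps u^J\big\}.$$
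\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{th:converse} with the $JN/r$ local codes in place of the trellises. When
the links are cut, each local code has expected dimension exactly $rf(x)$, so there is no boundary term.
\end{proof}

This covers generalized LDPC codes, regular expander codes and product codes. For $(J,r)$-regular LDPC codes
we have $\psi(x)=1-(1-x)^{r-1}$. When $J\ge3$, the resulting threshold is known to be the ML threshold of the
random regular binary ensemble \cite{MMU,RU}. Thus \emph{no sequence of regular parity-check matrices, over
any field, has a better ML erasure threshold than random binary matrices of the same degrees}. For degrees
$(3,6)$, this lowers the bound valid for all graphs from $0.4913$ \cite{SU} to the exact value $0.4882$.

For turbo codes whose constituent is the accumulator $1/(1+D)$, everything is explicit. A state is known
from one side with probability $\kappa=(1-\eps)/(1-\eps+\eps x)$. Hence $\psi=1-\kappa^2$ and
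$f=\eps x^2/(1-\eps+\eps x)$. It follows that $\eps^*$ is the positive root of
$$c_J\,\eps^2=(J-1)(1-\eps),\qquad c_J=\max_{0\le u\le1}\big(Ju^{J-2}-(J-1)u^{J-1}\big).$$
Table \ref{tab} collects some values.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Code & Best threshold over all graphs & $1-\text{design rate}$\\ \hline\hline
Turbo, accumulators, $J=2$ & $1/2$ & $0.6667$\\ \hline
Turbo, accumulators, $J=3$ & $(4\sqrt{13}-8)/9\approx0.7136$ & $0.75$\\ \hline
Turbo, accumulators, $J=4$ & $0.7841$ & $0.8$\\ \hline
Turbo, generators $(7,5)$, $J=2$ & $0.655$ & $0.6667$\\ \hline
LDPC $(3,4)$ & $0.7460$ & $0.75$\\ \hline
LDPC $(3,6)$ & $0.4882$ & $0.5$\\ \hline
LDPC $(4,8)$ & $0.4977$ & $0.5$\\ \hline
\end{tabular}
\caption{The Maxwell threshold $\eps^*$. The value for the $(7,5)$ code is taken from \cite{Moloudi}, and
the LDPC values from \cite{RU}.}
\label{tab}
\end{table}

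Two limitations should be noted. The closed formula uses the fact that all inputs of a constituent are alike.
With periodic puncturing or irregular degrees, Theorem \ref{th:network} still applies, but its fixed points
depend on which kinds of positions the interleaver joins. It then bounds, for example, all lifts of a given
protograph at once. Secondly, inequality \eqref{e:corr} is specific to erasures. We do not know whether an
interleaver can beat the Maxwell threshold of a standard turbo code on the Gaussian or the binary symmetric
channel.

\end{document}
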